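\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,fullpage}

\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\begin{document}

\begin{center}
\uppercase{\bf A Short Proof of Gilmer's Theorem on the Density of Happy Numbers}
\vskip 10pt
Claude. Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}

\noindent
A positive integer is happy if repeatedly summing the squares of its digits leads to $1$. Gilmer proved that the proportion of happy numbers in one long interval is, up to an explicit factor close to $1$, a lower bound for their upper density, and that the same holds for a general class of digit maps. We give a short proof of this theorem, with the same factor and a weaker hypothesis. The local limit law and the comparison of Gaussian densities in the original proof are replaced by an exact counting identity and the symmetry of the digits. Only means and variances are needed.

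\section{Introduction}

Summing the squares of the decimal digits, again and again, carries $7$ along the path
\[ 7 \rightarrow 49 \rightarrow 97 \rightarrow 130 \rightarrow 10 \rightarrow 1. \]
Integers whose path reaches $1$ are called happy. Every other positive integer falls into a cycle through $4$. We work in the general setting of Gilmer \cite{Gilmer}.

\begin{definition}
Fix a base $b\geq 2$ and a map $h:\{0,\dots,b-1\}\to\mathbb{Z}_{\geq 0}$ with $h(0)=0$ and $h(1)=1$. The associated $b$-happy function sends the integer with base-$b$ digits $a_0,a_1,\dots$ to $H\big(\sum_i a_ib^i\big):=\sum_i h(a_i)$. Given a set $C$, an integer $x\geq 0$ is type-$C$ if some iterate $H^j(x)$ lies in $C$.
\end{definition}

Guy \cite[Problem E34]{Guy} asked about runs of consecutive happy numbers and about their density. Arbitrarily long runs were constructed by El-Sedy and Siksek \cite{ES}, and for more general maps by Pan \cite{Pan} and Chase \cite{Chase}. For the density, Gilmer proved the following principle. Its precise form is \cite[Theorem 4.1]{Gilmer}, which is contained in Theorem \ref{thm:main} below.

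\begin{theorem}[Gilmer, informal version]
If an interval is long enough for its position, and a proportion $d$ of its elements are type-$C$, then the type-$C$ integers have upper density at least $(1-o(1))d$.
\end{theorem}

Combining this with a computation, he showed that the happy numbers have upper density above $.18577$ and lower density below $.1138$, so they have no asymptotic density. Moews has announced two-sided numerical bounds, which we know only from the report in \cite{Gilmer}. We are not aware of another proof of the general theorem.

This paper gives a simpler proof. We keep three of Gilmer's ideas: using intervals whose elements begin with a string of ones, averaging after a Chebyshev truncation, and iterating with summable losses. (Strings of ones were used earlier to shift the value of $H$; see \cite[Lemma 2.1]{Pan}, which credits \cite{ES}.) What changes is the average. Ours keeps the string of ones of \emph{bounded} length, and this makes the local limit law, and the whole second stage of the original argument, unnecessary.

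\section{Preliminaries}

Intervals are sets of integers. Let $S$ be the set of type-$C$ integers. The only property of $S$ that we use is
\begin{equation}\label{eq:closed}
H(x)\in S \quad\Longrightarrow\quad x\in S.
\end{equation}
Write $d_C(I):=|S\cap I|/|I|$, and let $\bar d:=\limsup_{N\to\infty}d_C([0,N])$ be the upper density of $S$.

\subsection{The Random Walk $W_m$}

Let $X_1,X_2,\dots$ be independent uniform base-$b$ digits. Let $\mu$, $\sigma^2$ and $\alpha$ be the mean, variance and largest value of $h(X_1)$; all three are positive. For integers $m,k\geq 0$ put
\[ W_m:=h(X_1)+\dots+h(X_m), \qquad F(m,k):=\prob(W_m+k\in S). \]
The walk $W_m$ is nondecreasing, with mean $\mu m$ and variance $\sigma^2m$.

Let $B_{m,k}$ be the interval of the $b^m$ integers written as $k$ ones followed by $m$ arbitrary digits. In particular $B_{m,0}=[0,b^m-1]$. Under $H$, a uniform element of $B_{m,k}$ has the distribution of $W_m+k$. Hence (\ref{eq:closed}) gives
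\begin{equation}\label{eq:block}
d_C(B_{m,k})\geq F(m,k).
\end{equation}

\subsection{Overview of the Proof}

Given an interval $I$, Gilmer fixes $m$ and averages $F(m,k)$ over $k$. His $k$ grows with $m$, so a further argument is needed to reach intervals that start at $0$.

We let $m$ vary instead. The steps $(W_m,W_{m+1}]$ of the walk tile the positive integers, and each has length at most $\alpha$. Counting $S$ step by step produces a large $m$ and some $k\leq\alpha$ for which $F(m,k)$ is almost as large as $d_C(I)$. Repeating this with $B_{m,k}$ in place of $I$ sends $m$ to infinity (Section 3). Finally, since $H$ ignores the order of the digits, prescribing at most $\alpha$ of them has no effect in the limit (Section 4).

Both tools are classical in other settings. The weights in Lemma \ref{lem:tile} form the stationary delay distribution of renewal theory \cite[Chapter XI]{Feller}. Lemma \ref{lem:sym} is the familiar fact that a symmetric event is nearly independent of each coordinate, in the spirit of the Hewitt--Savage law \cite{HS}. We prove both lemmas directly.

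\section{Constructing Intervals}

\begin{definition}
An interval $I$ is $n$-wide if $I\subseteq[b^{n-1},b^n-1]$ and $|I|\geq b^{3n/4}$.
\end{definition}

Our size requirement on the integer $n$ is
\begin{equation}\label{eq:A}
n\geq 4 \qquad\text{and}\qquad 4b\mu\leq b^{n/4}. \tag{A}
\end{equation}
If it holds for $n$, it holds for every larger integer. We begin with the averaging step.

\begin{lemma}\label{lem:tile}
Let $I=[x,y]$ be an interval and let $0\leq p<q$ be integers. Then there exist $m\geq p$ and $1\leq k\leq\alpha$ such that
\[ F(m,k)\geq\frac{|S\cap I|}{\mu(q-p)}\,\prob(W_p<x,\ W_q\geq y). \]
\end{lemma}

\begin{proof}
The interval $(W_p,W_q]$ is the disjoint union of the steps $(W_m,W_{m+1}]$ with $p\leq m<q$, so
\[ \big|S\cap(W_p,W_q]\big|=\sum_{m=p}^{q-1}\sum_{k=1}^{\alpha}\one\{h(X_{m+1})\geq k\}\,\one\{W_m+k\in S\}. \]
Since $X_{m+1}$ is independent of $W_m$, taking expectations gives
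\[ \E\big|S\cap(W_p,W_q]\big|=\sum_{m=p}^{q-1}\sum_{k=1}^{\alpha}\prob\big(h(X_1)\geq k\big)\,F(m,k). \]
The left side is at least $|S\cap I|\,\prob(W_p<x,\ W_q\geq y)$, because $I\subseteq(W_p,W_q]$ on that event. The coefficients on the right sum to $\mu(q-p)$. Choose the largest of the $F(m,k)$.
\end{proof}

Next we choose $p$ and $q$. The resulting loss is measured by
\[ \epsilon(n):=2b^{-n/4}+4s\,b^{-n/8}, \qquad\text{where } s:=\sigma/\sqrt{\mu}. \]

\begin{lemma}\label{lem:step}
Let $I$ be $n$-wide, where $n$ satisfies \eqref{eq:A}. Then there exist $m$ and $1\leq k\leq\alpha$ such that $m+k\geq 2n$, the interval $B_{m,k}$ is $(m+k)$-wide, and
\[ F(m,k)\geq e^{-\epsilon(n)}d_C(I). \]
\end{lemma}

\begin{proof}
Put $t:=b^{n/8}$ and write $I=[x,y]$ with integer endpoints, so that $y<t^8$ and $|I|\geq t^6$. By \eqref{eq:A} we have $1\leq\alpha\leq b\mu\leq t^2/4$. Also $\mu^2/b\leq\sigma^2\leq\alpha\mu$, where the lower bound is the contribution of the digit $0$ and the upper bound follows from $h^2\leq\alpha h$. Therefore
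\[ t\geq 2,\qquad s\leq t/2,\qquad 2\mu\leq st. \]
Set
\[ w:=\tfrac32 st^5,\qquad p:=\lfloor (x-w)/\mu\rfloor,\qquad q:=\lceil (y+w)/\mu\rceil. \]
As $n\geq4$, we have $w\leq\frac34t^6\leq\frac34b^{n-1}\leq\frac34x$. Hence $p+1>b^{n-1}/(4\mu)\geq t^6$.

Now $\mu(p+q)\leq x+y+\mu\leq\frac94t^8$, so Chebyshev's inequality gives
\[ \prob(W_p\geq x)+\prob(W_q<y)\leq\frac{\sigma^2(p+q)}{w^2}\leq t^{-2}. \]
Moreover,
\[ \mu(q-p)\leq|I|+2w+2\mu\leq|I|+4st^5\leq(1+4s/t)|I|. \]
Lemma \ref{lem:tile} therefore provides $m\geq p$ and $1\leq k\leq\alpha$ with
\[ F(m,k)\geq\frac{1-t^{-2}}{1+4s/t}\,d_C(I)\geq e^{-\epsilon(n)}d_C(I). \]
Here we used $1+u\leq e^u$, and $1-u\geq e^{-2u}$ for $0\leq u\leq\frac12$.

Finally, $m+k\geq p+1>t^6$. Since $n=8\log_bt\leq 8t$ and $t^6\geq32t$, this gives $m+k\geq2n$. Since $t^6\geq4\alpha\geq4k$, it also gives $m\geq\frac34(m+k)$. The $b^m$ elements of $B_{m,k}$ have exactly $m+k$ digits, so $B_{m,k}$ is $(m+k)$-wide.
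\end{proof}

The total loss under iteration is controlled by two geometric series:
\[ \delta(n):=-\sum_{j=1}^{\infty}\epsilon(jn)=\frac{2}{1-b^{n/4}}+\frac{4\sigma}{\sqrt{\mu}\,(1-b^{n/8})}. \]

\begin{theorem}\label{thm:iterate}
Let $I$ be $n$-wide, where $n$ satisfies \eqref{eq:A}. Then there are arbitrarily large $m$ such that $F(m,k)\geq e^{\delta(n)}d_C(I)$ for some $1\leq k\leq\alpha$.
\end{theorem}

\begin{proof}
Start with $I_1:=I$ and $n_1:=n$. Given the $n_j$-wide interval $I_j$, take $m_j,k_j$ from Lemma \ref{lem:step}, and set $I_{j+1}:=B_{m_j,k_j}$ and $n_{j+1}:=m_j+k_j$. Then $n_j\geq 2^{j-1}n\geq jn$, so $m_j\to\infty$. By (\ref{eq:block}), and because $\epsilon$ is decreasing,
\[ d_C(I_{j+1})\geq F(m_j,k_j)\geq e^{-\epsilon(jn)}d_C(I_j). \]
Chaining these inequalities gives $F(m_j,k_j)\geq e^{\delta(n)}d_C(I)$ for every $j$.
\end{proof}

\section{Main Result}

\begin{theorem}\label{thm:main}
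Let $H$ be any $b$-happy function and $C$ any set. If $I$ is $n$-wide and $n$ satisfies \eqref{eq:A}, then the upper density of the type-$C$ integers satisfies
\[ \bar d\geq d_C(I)\cdot\exp\left(\frac{2}{1-b^{n/4}}+\frac{4\sigma}{\sqrt{\mu}\,(1-b^{n/8})}\right). \]
\end{theorem}

This contains \cite[Theorem 4.1]{Gilmer}, which has the same conclusion. There $I$ is an $n$-wide interval with exactly $b^{3n/4}$ elements, $n$ is a multiple of $4$,\footnote{This is the convention of \cite[Section 3]{Gilmer}. If $b$ is a perfect power, $b^{3n/4}$ can also be an integer for $n<4$. Gilmer's bound B1 excludes $n=1$. For $n=2,3$ the only step above that can fail is $w\leq\frac34x$ in Lemma \ref{lem:step}. If it fails, raise $p$ to $\lfloor x/(4\mu)\rfloor$. Since $x\geq t^4$ and $\mu q\leq 2t^8$, the two Chebyshev terms are then at most $\frac19t^{-2}$ and $\frac89t^{-2}$, and the rest is unchanged.} and three bounds B1--B3 are assumed. The last of these reads
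\[ 4\mu\left(3\mu+1+b^{3n/4}+2\sigma\mu^{-1/2}b^{5n/8}\right)\leq b^{n-1}, \]
and keeping only the term $b^{3n/4}$ gives $4b\mu\leq b^{n/4}$.

All of Gilmer's numerical bounds therefore follow from his computed densities, which we quote without repeating the computations. For happy numbers, $\mu=28.5$ and $\sigma^2=721.05$. Thus \eqref{eq:A} holds for $n\geq13$, and $e^{\delta(n)}>1-10^{-49}$ for $n\geq404$. According to \cite[Section 4]{Gilmer}, the proportion of happy numbers is at least $.185773$ in $[10^{403},10^{404}-1]$ and at most $.11379$ in $[10^{2367},10^{2368}-1]$. Applying Theorem \ref{thm:main} to the first interval with $C=\{1\}$, and to the second with $C=\{4\}$, recovers his conclusion.

\begin{cor}[Gilmer]
The happy numbers have upper density greater than $.18577$ and lower density less than $.1138$.
\end{cor}

\subsection{A Symmetry Lemma}

It remains to remove the string of ones.

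\begin{lemma}\label{lem:sym}
For $m\geq1$ and $k\geq0$, we have $|F(m,k)-F(m+k,0)|\leq k\sqrt{b/m}$.
\end{lemma}

\begin{proof}
Fix $r\geq1$ and $j\geq0$, and let $E$ be the event $W_r+j\in S$. Since $h(1)=1$, we have $\prob(E\mid X_i=1)=F(r-1,j+1)$ for every $1\leq i\leq r$. Averaging over $i$ gives
\[ F(r-1,j+1)=\E[Z\one_E],\qquad\text{where } Z:=\frac br\sum_{i=1}^r\one\{X_i=1\}. \]
The variable $Z$ has mean $1$ and variance $(b-1)/r$, and $\prob(E)=F(r,j)$. Hence
\[ |F(r-1,j+1)-F(r,j)|\leq\E|Z-1|\leq\sqrt{b/r}. \]
Sum this over $r=m+1,\dots,m+k$, with $j=m+k-r$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Take $m$ and $k\leq\alpha$ from Theorem \ref{thm:iterate}. By (\ref{eq:block}) and Lemma \ref{lem:sym},
\[ d_C\big([0,b^{m+k}-1]\big)\geq F(m+k,0)\geq F(m,k)-\alpha\sqrt{b/m}\geq e^{\delta(n)}d_C(I)-\alpha\sqrt{b/m}. \]
Since $m$ can be arbitrarily large, $\bar d\geq e^{\delta(n)}d_C(I)$.
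\end{proof}

\end{document}
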